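# First order transition in the two-state Bose-Hubbard model beyond the mean field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-state Bose-Hubbard model of hard-core bosons, with nearest-neighbour hopping in the excited band, is treated without approximations. A first order transition and phase separation are proved in every dimension $d\ge2$, for an interval of excitation energies $\delta$ and all sufficiently low temperatures. The result holds away from the line $\mu=\delta$, where reflection positivity is available. On that line the Bose-Einstein condensate is also shown to jump (for $d=2$, at zero temperature). For other parameters the existence of the transition is reduced to a ground-state inequality.

**Key words:** Bose-Hubbard model, hard-core bosons, excited band, first order transition, phase separation

## 1. Introduction

The Bose-Hubbard model is the standard description of the transition between the normal (NO) and superfluid phases of lattice bosons [1,2]. Stasyuk and Velychko [3] considered two levels per site, with hopping through the upper one only, in the hard-core boson (HCB) limit. In the mean field approximation (MFA) they found a first order transition at low temperatures and phase separation at fixed concentration. Later studies [4] use the mean field and random phase approximations. Zhuang, Ma, Dai and Zhang [5] had examined the same Hamiltonian at $\mu=\delta$, adding spin-wave corrections to a mean field decoupling, and also found a first order transition.

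The usual rigorous methods do not settle the question. Quantum Pirogov-Sinai theory [6] needs gapped, nearly classical phases. Reflection positivity gives first order transitions for diluted classical spins [7] and for large quantum spins [8], and staggered order in diluted quantum models [9]. Here it requires $\mu=\delta$, which selects a single curve on the coexistence surface. For mobile fermions, segregation in the ground state was proved through one-particle eigenvalue bounds [10], which are unavailable for interacting bosons.

In the present work the transition is proved for the nearest-neighbour model itself, on an open piece of the coexistence surface. We know of no earlier proof, even at $\mu=\delta$. We first show that the mobile bosons induce a sufficiently local interaction between the immobile ones, although no spectral gap is available. We then show that equilibrium states of intermediate composition are impossible for such an interaction.

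Some ingredients have earlier sources. Section 3 combines duplicated variables of Ginibre type [11] with an imaginary gauge transformation [12]. Mishra and Senthilkumar [13] obtained a separation cost of the same order for the half-filled Hubbard model, using real stability and an imaginary rotation. Section 5 imitates the density estimates for minimal surfaces, and the superposition in section 6 is a version of the dead leaves construction [14].

## 2. Model in HCB limit and results

A site of $\mathbb Z^d$ is empty ($|0\rangle$) or holds one boson, in the ground ($|1\rangle$) or the excited ($|2\rangle$) state. With $c=X^{02}$, $n^b=X^{11}$ and $n^c=X^{22}$,

$$
\hat H=-\mu\sum_x n^b_x-h\sum_x n^c_x-\sum_{\langle xy\rangle}(c_x^+c_y+c_y^+c_x),\qquad h=\mu-\delta. \tag{2.1}
$$

The hopping amplitude is the unit of energy, so $|t_0'|=2d$ in the notation of [3]. The temperature is $\Theta=1/\beta$.

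The set $A$ of sites not in the state $|1\rangle$ is conserved. Hence, in a box $\Lambda$,

$$
Z=\sum_{A\subset\Lambda}e^{\beta[\mu|\Lambda\setminus A|+F(A)]},\qquad
F(A)=\Theta\ln \operatorname{Sp}\exp\beta\Big[\sum_{\langle xy\rangle\subset A}(c_x^+c_y+c_y^+c_x)+h\sum_{x\in A}n_x^c\Big].
$$

The trace is over the states $|0\rangle,|2\rangle$ on $A$. At $\Theta=0$, $F$ is the largest eigenvalue of the operator in brackets. Deleting a bond changes $F$ by at most 1, and

$$
|F_{\Theta,h}(A)-F_{0,h_0}(A)|\le\zeta|A|,\qquad \zeta=\Theta\ln2+|h-h_0|. \tag{2.2}
$$

For a translation-invariant random set $A$, let $s(A)$ be its entropy per site, and put

$$
\theta(A)=\mathbb P(0\in A),\qquad q(A)=\sum_{i=1}^d\mathbb P(\text{exactly one of }0,\mathbf e_i\text{ is in }A),
$$

$$
\bar F(A)=\lim_{L\to\infty}L^{-d}\,\mathbb EF(A\cap[0,L)^d),\qquad f=\bar F(\mathbb Z^d).
$$

Cutting space into cubes of side $r$ and averaging over shifts replaces $F$ by a finite range interaction, with error $O(1/r)$ per site. The classical variational principle [15] therefore gives the pressure as

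$$
p(\mu,h)=\max_A\,[\Theta s(A)+\bar F(A)+\mu(1-\theta(A))]. \tag{2.3}
$$

Each one-sided derivative $\partial_\mu^\pm p$ at fixed $h$ equals $1-\theta(A)$ for some ergodic maximizer. A phase is described by a tangent $(n^b,n^c)$ to the convex function $p$, and its concentration is $n=n^b+n^c$.

**Theorem 1.** Let $d\ge2$ and $\delta_*=f_{0,0}$. Then

$$
\frac14+\frac1{32d(2d-1)}\le\frac{\delta_*}{|t_0'|}\le\frac14\sqrt{1+\frac1d}. \tag{2.4}
$$

For every $\varepsilon\in(0,1/8)$ there is $\varrho>0$ with the following property. If $|\delta-\delta_*|\le\varrho$ and $0\le\Theta\le\varrho$, two phases coexist at a chemical potential $\mu_c$ satisfying

$$
|\mu_c-\delta|\le4|\delta-\delta_*|+8\Theta\ln3 .
$$

The NO phase has $n^b\ge1-\varepsilon$. The other, mobile, phase has $n^b\le\varepsilon$ and $n\le3/4$. Thus, at fixed $\delta$,

$$
n(\mu_c-0)\le3/4,\qquad n(\mu_c+0)\ge1-\varepsilon .
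$$

This will follow from a criterion valid for any $h_0$. We say that the *Peierls condition* holds at $h_0$ if, for some $\sigma>0$ and all translation-invariant $A$,

$$
\bar F_{0,h_0}(A)\le f_{0,h_0}\,\theta(A)-\sigma q(A). \tag{2.5}
$$

**Theorem 2.** Assume (2.5) and let $\varepsilon\in(0,1/8)$. For sufficiently small $\zeta$ there is a continuous function $\mu_*(\Theta,h)$ at which $\partial_\mu p$, taken at fixed $h$, jumps from below $\varepsilon$ to above $1-\varepsilon$.

On a torus of even side $L$, the condensate density is $n_0=L^{-2d}\sum_{xy}\langle c_x^+c_y\rangle$.

**Theorem 3.** Let $\mu=\delta$ and $\varepsilon>0$. Suppose that $d\ge3$ and $\Theta$ is sufficiently small, or that $d\ge2$ and $\Theta=0$. Then, as $L\to\infty$, $\liminf n_0\ge1/100$ for $\mu<\mu_*(\Theta,0)$, and $\limsup n_0\le\varepsilon$ for $\mu>\mu_*(\Theta,0)$.

Below, $\zeta\le1$, and $C$ denotes constants depending only on $d$ and $h_0$.

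## 3. Effective interaction of immobile bosons

**Lemma 1.** Let a finite set $A$ have at most $m$ sites in each hyperplane $x_1=\mathrm{const}$. Let $\mathcal L,\mathcal M,\mathcal R$ be its parts with $x_1\le0$, $1\le x_1\le w$ and $x_1>w$, where $w\ge2$. For all $h$ and $\Theta$,

$$
|F(A)+F(\mathcal M)-F(\mathcal L\cup\mathcal M)-F(\mathcal M\cup\mathcal R)|\le m\Big[\frac1w+\frac{2\ln^2w}{w-1}\Big]. \tag{3.1}
$$

*Proof.* It suffices to take $\Theta>0$. Consider two copies of $\mathcal M$ and one copy each of $\mathcal L$ and $\mathcal R$. In system I, both $\mathcal L$ and $\mathcal R$ are attached to copy 1. In system II, $\mathcal R$ is attached to copy 2 instead. The left side of (3.1) is $\Theta|\ln(Z_{\rm I}/Z_{\rm II})|$.

On a site of $\mathcal M$, introduce

$$
b_1^+=(c_1^++c_2^+)/\sqrt2,\qquad b_2^+=i(c_1^+-c_2^+)/\sqrt2 .
$$

For $u\in\mathbb C^2$ put $b^+(u)=\sum u_\alpha b_\alpha^+$ and $b(u)=\sum u_\alpha b_\alpha$. Let $|\emptyset\rangle$ and $|12\rangle$ be the empty and the doubly occupied states. A direct calculation gives

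$$
b^+(u)|\emptyset\rangle=b(u)|12\rangle=:|u\rangle,\qquad b^+(u)|v\rangle=(u\cdot v)|12\rangle,\qquad b(u)|v\rangle=(u\cdot v)|\emptyset\rangle, \tag{3.2}
$$

where $u\cdot v=u_1v_1+u_2v_2$ is bilinear. With $e=(1,-i)/\sqrt2$,

$$
c_1^+=b^+(e),\quad c_1=b(\bar e),\quad c_2^+=b^+(\bar e),\quad c_2=b(e).
$$

Note that $e\cdot e=\bar e\cdot\bar e=0$ and $e\cdot\bar e=1$.

Hopping inside the two copies of $\mathcal M$ is $\sum_\alpha b^+_{\alpha x}b_{\alpha y}+\text{h.c.}$ Write the coupling of $x\in\mathcal L$ to its neighbour $y\in\mathcal M$ as $b_y^+(u)c_x+c_x^+b_y(u')$. Use vectors $v,v'$ in the same way for $\mathcal R$. We compare four systems, of which the last two are not Hermitian:

| | $u$ | $u'$ | $v$ | $v'$ |
|---|---|---|---|---|
| I | $e$ | $\bar e$ | $e$ | $\bar e$ |
| II | $e$ | $\bar e$ | $\bar e$ | $e$ |
| I′ | $e$ | $e+\bar e$ | $e+\bar e$ | $\bar e$ |
| II′ | $e$ | $e+\bar e$ | $\bar e$ | $e+\bar e$ |

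Expand the trace in powers of the hopping, which commutes with the total particle number. Each term factorizes over sites, and the factors from $\mathcal L$ and $\mathcal R$ are nonnegative. By (3.2), the factor from a site of $\mathcal M$ is a nonnegative combination of products of scalar products. Summing over the indices $\alpha$ of the internal hops joins these into chains. A closed chain gives 2, and an open chain gives the scalar product of its end vectors.

Thus the partition function is a power series, with nonnegative coefficients, in the scalar products of $u,u',v,v'$. By the table, every such product in I′ and in II′ is at least the corresponding product in I and in II, which is 0 or 1. Hence

$$
Z_{\rm I}\le Z_{\rm II'},\qquad Z_{\rm II}\le Z_{\rm I'}. \tag{3.3}
$$

Count $\mathcal L$ and $\mathcal R$ as parts of the copies to which they are attached in the unprimed system. The extra terms of a primed system raise $N_1-N_2$ by 2 at the left interface and lower it by 2 at the right one. Conjugate by

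$$
\exp\sum_x\varphi(x_1)(n_{1x}-n_{2x}),
$$

where $\varphi=-\frac12\ln w$ for $x_1\le1$, $\varphi=\frac12\ln w$ for $x_1\ge w$, and $\varphi$ is linear in between.

The extra terms, at most $2m$ in number, acquire the factor $1/w$. Hops along at most $2m(w-1)$ internal bonds acquire factors $e^{\pm\gamma}$, with $\gamma=\ln w/(w-1)<1$. The Hermitian part of the resulting operator therefore differs from the unprimed operator by at most $m/w+2m(w-1)(\cosh\gamma-1)$ in norm.

The Trotter formula and Hölder's inequality give $|\operatorname{Sp}e^X|\le\operatorname{Sp}e^{(X+X^+)/2}$. Together with $\cosh\gamma-1\le\gamma^2$ and (3.3), this proves (3.1). ∎

Translates of $W_r=[0,r)^d$ will be called *windows*. A window is *mixed* for a set if it meets both the set and its complement.

**Lemma 2.** For $r=4,8,16,\dots$ there are functions $\Phi_r$ of $A\cap W_r$, vanishing unless $W_r$ is mixed, such that

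$$
\bar F(A)=f\theta(A)+\sum_r\mathbb E\Phi_r(A),\qquad \|\Phi_r\|_\infty\le Cr^{-7/4},\qquad \|\Phi_r^{\Theta,h}-\Phi_r^{0,h_0}\|_\infty\le C\zeta. \tag{3.4}
$$

*Proof.* Let $[n_1]\otimes\dots\otimes[n_d]$ stand for $\mathbb EF(A\cap\prod_i[0,n_i))$, and extend this notation multilinearly. Put $u_r=([2r]-[r])/r$. Then $u_r^{\otimes d}\to\bar F(A)$ as $r\to\infty$, and

$$
u_{2r}-u_r=\frac{2D_1+D_2}{2r},\qquad D_j=[(j+2)r]-2[(j+1)r]+[jr].
$$

By translation invariance, $D_j$ with fixed intervals in the other directions is the expectation of the combination in (3.1), with $w=jr$ and $m\le(4r)^{d-1}$. Replace $u_r$ by $u_{2r}$ in one direction at a time. For $r\ge2$ this gives

$$
u_{2r}^{\otimes d}-u_r^{\otimes d}=\mathbb E\Phi_{4r},\qquad |\Phi_{4r}|\le Cr^{-2}\ln^2r .
$$

Define $\Phi_4$ as the combination of values of $F$ whose expectation is $u_2^{\otimes d}$.

Each $\Phi_r$ combines boundedly many values of $F$ on subsets of $W_r$, with coefficients $O(r^{-d})$. So (2.2) gives the last bound in (3.4). Finally, subtract $\Phi_r(\mathbb Z^d)\mathbf 1_{0\in A}$ from each $\Phi_r$. The subtracted coefficients sum to $f$. ∎

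## 4. Interface energy at $\mu=\delta$

**Lemma 3.** The bounds (2.4) hold, and (2.5) holds at $h_0=0$ with $\sigma=(\delta_*-d/2)/(2d)>0$.

*Proof.* Take $\Theta=h=0$. After a spin rotation, the hopping term is the real matrix $\frac12(\tau_x^1\tau_y^1+\tau_x^3\tau_y^3)$, where $\tau^a$ are the Pauli matrices.

Place the state $\cos\phi\,|{\uparrow\uparrow}\rangle+\sin\phi\,|{\downarrow\downarrow}\rangle$ on each bond of a perfect matching. With $y=\sin2\phi$, this gives

$$
\delta_*\ge \frac d2+\frac y4-\frac{(2d-1)y^2}4 .
$$

The choice $y=1/(4d-2)$ gives the lower bound in (2.4).

Hopping between one site and its $z$ neighbours has largest eigenvalue $\max_k\sqrt{k(z+1-k)}$, with $k$ an integer. Every bond belongs to two such stars. Taking $z=2d$ gives the upper bound in (2.4). Taking $z=2d-1$ shows that $F\le d/2$ per site for a slab of thickness two.

Now work on a torus whose side is a power of two. For real matrices, the inequality of [16] states that

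$$
\big[\operatorname{Sp}e^{X\otimes1+1\otimes Y+\sum C_i\otimes D_i}\big]^2\le \operatorname{Sp}e^{X\otimes1+1\otimes X+\sum C_i\otimes C_i}\;\operatorname{Sp}e^{Y\otimes1+1\otimes Y+\sum D_i\otimes D_i}.
$$

Let $\vartheta$ be a reflection in planes bisecting bonds, which cut $A$ into parts $A_1,A_2$. The zero temperature limit of this inequality is

$$
2F(A)\le F(A_1\cup\vartheta A_1)+F(A_2\cup\vartheta A_2).
$$

We apply the chessboard argument [17] to cells consisting of two sites adjacent in direction $i$. Each cell generates a periodic pattern by reflection. Subtract from $F(A)$ the sum, over cells, of the value of $F$ per cell on the corresponding pattern. The difference obeys the same reflection inequality, so both reflections of a maximizer are maximizers. Repeated reflections end in a pattern, for which the difference is zero. The difference is therefore nonpositive.

A full cell contributes $2\delta_*+o(1)$, and an empty cell contributes zero. A half-filled cell generates slabs of thickness two and contributes at most $d/2$. Hence

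$$
F(A)\le\delta_*|A|-(\delta_*-d/2)\,\#\{\text{half-filled cells}\}+o(L^d).
$$

Taking expectations and averaging over $i$ gives (2.5). ∎

## 5. Removal of thin droplets

The bound (3.4) is useful near an interface only if the interface has enough area at every scale. We therefore erase its thin parts.

Fix a large integer $\ell_0$, and put $\ell_{j+1}=\lceil\ell_j^{5/4}\rceil$. Given $A$, call a window of side $r$ *bad* for a set $B$ if it is mixed for $B$ and either $r>\ell_0$ or $A\ne B$ somewhere in it. Window sides are always dyadic.

**Lemma 4.** Let $\lambda\in(0,1)$, and let $\ell_0$ be sufficiently large, depending only on $\lambda$ and $d$. For every translation-invariant $A$ there are jointly translation-invariant sets $B_0=A,B_1,B_2,\dots$ such that, with $q_j=q(B_j)$,

$$
\sum_{r\le\ell_j}r^{-7/4}\,\mathbb P(W_r\text{ is bad for }B_j)\le\lambda q_j, \tag{5.1}
$$

$$
\mathbb P(0\in B_j\triangle B_{j+1})\le C\ell_{j+1}q_j. \tag{5.2}
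$$

*Proof.* Let $V^{+k}$ be the $k$-neighbourhood of $V$ in the maximum norm. Let $\operatorname{Per}(B;V)$ count the bonds $(x,x+\mathbf e_i)$, $x\in V$, with exactly one end in $B$. Give a window $x+W_r$ the weight $r^{-7/4}$ and call $x$ its corner. Let $G_j(V)$ be the total weight of the windows with $r\le\ell_j$ and corner in $V$ that are bad for $B_j$. We prove by induction that

$$
G_j(V)\le\lambda_j\operatorname{Per}(B_j;V^{+5\ell_j})\quad\text{for all finite }V, \tag{5.3}
$$

with $\lambda_0=0$ and $\lambda_j\le\lambda$. Taking expectations for large cubes then gives (5.1).

*Construction.* Put $\ell=\ell_{j+1}$, $\alpha=1/(4d)$ and $a=\ell^{d-1-\alpha}$. Take a uniformly shifted grid of cubes of side $\ell$, and write $nQ$ for the cube concentric with $Q$ and $n$ times as wide. Call $Q$ *heavy* if $\operatorname{Per}(B_j;Q)>a$. Call it *quiet* if $5Q$ contains no heavy cube.

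Regard $B_j$ as a two-colouring. If $Q$ is quiet, the isoperimetric inequality in a cube shows that the minority colour occupies at most

$$
m=Ca^{d/(d-1)}\ll\ell^d
$$

sites of $5Q$. All quiet cubes inside $5Q$ thus have the same majority colour as $Q$.

For each quiet $Q$, paint the box $Q^{+k}$ in its majority colour. The integer $k=k(Q)\in[1,\ell/2]$ is chosen below. The result is $B_{j+1}$. The isoperimetric inequality also bounds the number of changed sites in the box by $C\ell\operatorname{Per}(B_j;5Q)$, which proves (5.2).

Heavy cubes keep their boundary bonds. A window of side at most $\ell$ that is mixed for $B_{j+1}$ must meet a cube that is not quiet. Hence a whole heavy cube lies within distance $5\ell$ of its corner.

*Induction step.* The bad windows for $B_{j+1}$ fall into four classes.

(a) *Windows with $\ell_j<r\le\ell$.* Their weight per grid cube is at most $C\ell^d\ell_j^{-7/4}\le Ca\ell^{-\alpha}$.

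(b) *Windows with $r\le\ell_j$ meeting a painted box $Q^{+k}$.* Such a window crosses the boundary of the box and contains an unpainted site of the minority colour.

At most $C\min(\ell^d,m+r^da)$ windows in $5Q$ contain a minority site of $B_j$. Indeed, either the corner is such a site or the window contains a boundary bond. Each window crosses the boundary of $Q^{+k}$ for at most $r$ values of $k$. Averaged over $k$, the weight of the crossing windows is at most

$$
\frac C\ell\sum_r r^{-3/4}\min(\ell^d,m+r^da)\le Ca\big(\ell^{-\alpha/(d-1)}+\ell^{-\alpha}\big).
$$

Here we used $\min(x,y)\le x^{1-1/(2d)}y^{1/(2d)}$.

(c) *Other windows with corner within $5\ell_j+1$ of a painted box $Q^{+k}$.* These were already bad for $B_j$. A given corner lies in this shell for at most $5\ell_j+1$ values of $k$. By (5.3), the average weight of the shell is at most

$$
C(\ell_j/\ell)\,G_j(3Q)\le Ca\ell^{-1/5}.
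$$

(d) *The remaining windows.* Nothing has changed within $5\ell_j+1$ of their corners. By (5.3), those with corners in $V$ weigh at most $\lambda_j\operatorname{Per}(B_{j+1};V^{+5\ell_j})$.

Choose $k(Q)$ as the least minimizer of the sum of the two weights averaged in (b) and (c). Classes (a)–(c) then give weight at most $Ca\ell^{-\alpha/(d-1)}$ per grid cube.

Every cube contributing to $G_{j+1}(V)$ lies within $C\ell$ of a heavy cube inside $V^{+5\ell}$. Each heavy cube retains more than $a$ boundary bonds. Hence (5.3) holds at step $j+1$ with

$$
\lambda_{j+1}=\lambda_j+C\ell_{j+1}^{-\alpha/(d-1)}.
$$

For large $\ell_0$, these increments sum to less than $\lambda$. ∎

## 6. First order transition and phase separation

Assume (2.5). We show that, for small $\zeta$, no ergodic maximizer $A$ of (2.3) has $\theta(A)\in[\varepsilon,1-\varepsilon]$. Suppose that one does.

Compare $A$ with the mixture of $\emptyset$ and $\mathbb Z^d$ that has the same $\theta$. By (2.2) and (2.5),

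$$
q_0=q(A)\le3\zeta/\sigma. \tag{6.1}
$$

Take $B=B_j$ from Lemma 4, and assume for now that

$$
\eta:=\mathbb P(0\in A\triangle B)\le\eta_0<\varepsilon/4 .
$$

Then $\theta_+=\theta(B)$ and $\theta_-=1-\theta_+$ both exceed $\varepsilon/2$. Constants $C_1$ may depend also on $\ell_0$ and $\varepsilon$, but not on $j$.

### 6.1. A competing state

Take independent copies $(A^i,B^i)$ of $(A,B)$. At each site $x$, let $A^+$ agree with the first copy $A^i$ for which $x\in B^i$. Let $A^-$ agree with the first copy for which $x\notin B^i$. Let $A'$ equal $A^\pm$ with probabilities $\theta_\pm$. Then $A'$ is translation invariant and $\theta(A')=\theta(A)$.

### 6.2. Entropy

Order the sites of a cube $\Lambda$. In the law conditioned on $B\cap\Lambda$, let $S_x(B)$ be the entropy of $\mathbf 1_{x\in A}$ given $A$ at all earlier sites.

Given all the sets $B^i\cap\Lambda$, the copies remain independent. Conditioning on fewer sites increases entropy. Hence the entropy of $A^+\cap\Lambda$ is at least $\sum_x\mathbb E[S_x(B)\mid x\in B]$, and likewise for $A^-$ with $x\notin B$. The weighted sum of these two bounds is the conditional entropy of $A\cap\Lambda$ given $B\cap\Lambda$. Therefore

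$$
s(A')\ge s(A)-s(B).
$$

To encode $B$, start with cubes of the largest dyadic side not exceeding $\ell_j$. Label each cube full, empty or mixed, and subdivide the mixed ones. The expected number of labels per site is at most

$$
C\ell_j^{-d}+C\sum_{2\le r\le\ell_j}r^{-d}\,\mathbb P(W_r\text{ mixed}).
$$

For $r\le\ell_0$ use $\mathbb P(W_r\text{ mixed})\le r^dq_j$, and for $r>\ell_0$ use (5.1). Since $d\ge2$,

$$
s(A')\ge s(A)-C_1q_j-C\ell_j^{-2}. \tag{6.2}
$$

### 6.3. Energy

Fix $r$. Let $E_+,E_-,E_0$ be the events that $W_r$ is inside $B$, outside $B$, or mixed. Denote their probabilities by $\pi_+,\pi_-,\pi_0$.

Consider the first copy $B^i$ that meets $W_r$. If it contains $W_r$, then $A^+\cap W_r$ has the law of $A\cap W_r$ conditioned on $E_+$. Thus

$$
\theta_+\mathbb E\Phi_r(A^+)=\kappa_+\mathbb E[\Phi_r(A);E_+]+R_+,\qquad \kappa_+=\frac{\theta_+}{\pi_++\pi_0},
$$

where $R_+$ is the contribution of the event that this first copy is mixed. Since $\pi_+\le\theta_+\le\pi_++\pi_0$, we have $0\le1-\kappa_+\le\pi_0/(\pi_++\pi_0)$. The same holds with minus signs. Consequently,

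$$
\begin{aligned}
\Delta_r&:=\mathbb E\Phi_r(A')-\mathbb E\Phi_r(A)+\mathbb E\Phi_r(B)\\
&=\sum_\pm\big\{R_\pm-(1-\kappa_\pm)\mathbb E[\Phi_r(A);E_\pm]\big\}+\mathbb E[\Phi_r(B)-\Phi_r(A);E_0].
\end{aligned}
$$

The last term is at most $2\|\Phi_r\|_\infty\mathbb P(W_r\text{ bad})$ in modulus. Each of the other four is at most $\|\Phi_r\|_\infty\pi_0$. This suffices for $r>\ell_0$, where every mixed window is bad.

For $r\le\ell_0$, use the vanishing of $\Phi_r$ on unmixed windows. It gives

$$
|\mathbb E[\Phi_r(A);E_\pm]|\le\|\Phi_r\|_\infty r^d\eta .
$$

A contribution to $R_+$ requires a site $x\in W_r\setminus A^+$. If $x$ is supplied by the first copy meeting $W_r$, the window is bad in that copy. If it is supplied by a later copy, the conditional probability of $x\notin A^+$ is at most $\eta/\theta_+$. Treating $R_-$ in the same way, we obtain

$$
|R_\pm|\le\|\Phi_r\|_\infty\big[\mathbb P(W_r\text{ bad})+\pi_0r^d\eta/\theta_\pm\big].
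$$

For $r>\ell_j$ use $|\Delta_r|\le3\|\Phi_r\|_\infty$. Summing with (3.4), (5.1) and $\pi_0\le r^dq_j$ gives

$$
\sum_r|\Delta_r|\le(C\lambda+C_1\eta)q_j+C\ell_j^{-7/4}. \tag{6.3}
$$

Condition (2.5) for $B$ says that $-\sum_r\mathbb E\Phi_r^{0,h_0}(B)\ge\sigma q_j$. To pass to $(\Theta,h)$, use the last bound of (3.4) for $r\le\ell_0$. Use (5.1) for $\ell_0<r\le\ell_j$, and the norm bound for $r>\ell_j$. This yields

$$
-\sum_r\mathbb E\Phi_r(B)\ge(\sigma-C\lambda-C_1\zeta)q_j-C\ell_j^{-7/4}. \tag{6.4}
$$

### 6.4. Proof of Theorem 2

Since $A$ is a maximizer and $\theta(A')=\theta(A)$, estimates (6.2)–(6.4) imply

$$
[\sigma-C\lambda-C_1(\eta+\zeta)]\,q_j\le C\ell_j^{-7/4}.
$$

First choose $\lambda$ with $C\lambda\le\sigma/4$, which fixes $\ell_0$. Then choose $\eta_0$ and $\zeta$ with $C_1(\eta_0+\zeta)\le\sigma/4$. We have proved that

$$
\mathbb P(0\in A\triangle B_j)\le\eta_0\quad\Longrightarrow\quad q_j\le C\sigma^{-1}\ell_j^{-7/4}. \tag{6.5}
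$$

The series $\sum_j\ell_{j+1}\ell_j^{-7/4}$ converges. We may therefore choose $J$ so that, as long as the bound in (6.5) holds, the changes (5.2) with $j\ge J$ total at most $\eta_0/2$.

Inequality (5.2) also gives $q_{j+1}\le C\ell_{j+1}q_j$. By (6.1), the first $J$ changes total at most $\eta_0/2$ if $\zeta$ is small enough. Induction now shows that the hypothesis of (6.5) holds for every $j$, and $q_j\to0$.

For every $x$ and $j$,

$$
\mathbb P(\text{exactly one of }0,x\text{ is in }A)\le2\eta_0+|x|_1q_j.
$$

Letting $j\to\infty$, this probability is less than $\varepsilon/2$. By ergodicity, its average over $x$ in large cubes tends to $2\theta(1-\theta)\ge\varepsilon$. This is a contradiction.

Thus the derivatives $\partial_\mu^\pm p$ avoid $[\varepsilon,1-\varepsilon]$. They increase from 0 to 1, so they jump over this interval at a single point $\mu_*$. That point is the unique minimizer of the convex function $p-\mu/2$, and hence depends continuously on $(\Theta,h)$. ∎

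### 6.5. Proof of Theorem 1

We may decrease $\varepsilon$. By Lemma 3, Theorem 2 applies at $h_0=0$.

The function $F_{0,h}(A)-h|A|/2$ is convex in $h$, and it is even by particle-hole symmetry. The inequality $c_x^+c_y+c_y^+c_x\le2-n_x^c-n_y^c$ gives $F_{0,2d}(A)=2d|A|$. Interpolate between $h=0$ and $|h|=2d$, using (2.5) and $\delta_*\ge d/2$. For $|h|\le2d$ we obtain

$$
\max(\mu,\delta_*+h/2)\le p\le\max(\mu,\delta_*+h/2+|h|/4)+\Theta\ln3 .
$$

Since $\mu_*$ minimizes $p-\mu/2$,

$$
|\mu_*(\Theta,h)-\delta_*-h/2|\le|h|/4+2\Theta\ln3 .
$$

By the intermediate value theorem, the equation $\mu_*(\Theta,h)=\delta+h$ has a solution with $|h|\le4|\delta-\delta_*|+8\Theta\ln3$. Put $\mu_c=\delta+h$.

At this point $p$ has a tangent with $n^b\ge1-\varepsilon$ and another with $n^b\le\varepsilon$. Every tangent satisfies

$$
0\le n^c\le\frac{p(\mu_c,2d)-p(\mu_c,h)}{2d-h}\le\frac{2d+\Theta\ln3-\delta_*+|h|}{2d-h}.
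$$

By (2.4), the right side is below $3/4-\varepsilon$ when $\varepsilon$ and $\varrho$ are small. The concentration of each tangent lies between the left and right derivatives of $p$ along the line of fixed $\delta$. This proves the jump. ∎

The free energy at fixed concentration is the Legendre transform of $p$. It is therefore linear for $3/4\le n\le1-\varepsilon$, which is the phase separation described in the MFA in [3].

## 7. Jump of the condensate

Let $h=0$, and define

$$
S^1=(c+c^+)/2,\qquad S^2=i(c-c^+)/2,\qquad S^3=(X^{22}-X^{00})/2 .
$$

These operators obey the spin commutation relations and commute with $n^b$. Also,

$$
\hat H=-2\sum_{\langle xy\rangle}(S_x^1S_y^1+S_x^2S_y^2)-\mu\sum_xn_x^b .
$$

At $\Theta=0$ we use the limit of the Gibbs states on each torus. Put $K_a=\langle S_0^aS_{\mathbf e_1}^a\rangle$, so that $K_1=K_2$. In the eigenbasis of $S^2$, both $e^{-\beta\hat H}$ and $S_x^1S_y^1\pm S_x^3S_y^3$ have nonnegative entries. Hence $|K_3|\le K_1$.

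A rotation about the first axis makes all the matrices in $\hat H$ real, so Gaussian domination [16] applies. With $\gamma_k=d^{-1}\sum_i\cos k_i$, it bounds the Duhamel function of $S^1_k$, $k\ne0$, by $\Theta/[4d(1-\gamma_k)]$. The expected double commutator equals $4d(K_1-K_3\gamma_k)$. The Falk-Bruch inequality [16] then gives

$$
\langle S^1_kS^1_{-k}\rangle\le\frac{\Theta}{4d(1-\gamma_k)}+\frac12\sqrt{\frac{K_1-K_3\gamma_k}{1-\gamma_k}}.
$$

Insert this in the sum rule $K_1=L^{-d}\sum_k\gamma_k\langle S^1_kS^1_{-k}\rangle$ of Kennedy, Lieb and Shastry [18], and drop the terms with $\gamma_k<0$. For $d\ge3$, or for $\Theta=0$,

$$
K_1\le\frac{n_0}2+\frac{I_d}2\sqrt{K_1}+C\Theta+o(1),\qquad
I_d=\int_{\gamma_k>0}\frac{d^dk}{(2\pi)^d}\,\gamma_k\sqrt{\frac{1+\gamma_k}{1-\gamma_k}} . \tag{7.1}
$$

It is shown in [18] that $I_d\le I_2\approx0.65$.

For $\mu<\mu_*$ we have $\langle n^b\rangle\le\varepsilon+o(1)$. Since $p\ge\delta_*$ and the entropy per site is at most $\ln3$,

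$$
4dK_1\ge\delta_*-\Theta\ln3-\mu_*\varepsilon-o(1).
$$

By (2.4), $K_1\ge1/8$ for small $\varepsilon$ and $\Theta$ and large $L$. Then (7.1) gives $\liminf n_0\ge1/100$ for small $\Theta$.

For $\mu>\mu_*$, we have $n_0\le\langle n^c\rangle\le1-\langle n^b\rangle\le\varepsilon+o(1)$. This proves Theorem 3. ∎

## 8. Discussion and conclusions

The first order transition found in the MFA in [3] thus occurs in the nearest-neighbour model, including the square and cubic lattices. It persists over an interval of excitation energies and at positive temperatures. In two dimensions the concentration jumps although condensation at $\Theta>0$ is forbidden, so the discontinuity does not require a condensate.

Fluctuations move the transition. At $\Theta=0$, the MFA line $\mu=(\sqrt{|t_0'|}-\sqrt\delta)^2$ of [3] crosses $\mu=\delta$ at $|t_0'|/4$. The exact crossing is at $\delta_*$, the absolute ground-state energy per site of half-filled hard-core bosons. By (2.4), it is strictly larger in every dimension, and $\delta_*/|t_0'|\to1/4$ as $d\to\infty$.

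The result does not cover the whole MFA diagram. The width $\varrho$ is not explicit, and the condensate is established only at $\mu=\delta$. The tricritical points and the region $\delta<0$ are not treated. Lemmas 1 and 2 and Theorem 2 apply at every filling, so extending the coexistence surface to another value of $\mu-\delta$ requires only the ground-state inequality (2.5). We have proved that inequality only at $h_0=0$.
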